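\documentclass[reqno,a4paper]{amsart}
\renewcommand{\paragraph}{\subsubsection*}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coNP}{\mathbf{coNP}}

\begin{document}

\title[The Complexity of Hypergeometric Membership]{The Complexity of the Membership Problem for Hypergeometric Sequences with Quadratic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Membership Problem asks whether a sequence defined by $f(n)u_n=g(n)u_{n-1}$, with $f,g\in\Z[x]$, takes a given rational value. Kenison, Nosan, Shirmohammadi and Worrell proved it decidable when (i)~$f$ and $g$ have different splitting fields, or (ii)~$f$ and $g$ are monic and split over a quadratic field. They gave no complexity bound, and their arguments lead to doubly exponential search thresholds.

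We show that the problem is in $\coNP$ in both cases, with coefficients written in binary, with unrestricted degrees, and without the assumption that $f$ and $g$ are monic. The main step is a singly exponential bound on the index at which the target can occur; in case~(ii) such a bound is best possible. We also obtain a pseudo-polynomial algorithm in case~(ii) and, under the Generalised Riemann Hypothesis, a polynomial-time algorithm in case~(i).
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Background and Motivation}
A sequence $\langle u_n\rangle_{n=0}^\infty$ of rational numbers is \emph{hypergeometric} if
\begin{equation}\label{eq:rel}
f(n)u_n=g(n)u_{n-1}\qquad(n\ge1),
\end{equation}
where $f,g\in\Z[x]$ and $f$ has no positive integer root. The roots of $fg$ are called the \emph{parameters}. Given $f$, $g$, $u_0$ and a target $t\in\Q$, the \emph{Membership Problem} asks whether $u_n=t$ for some $n$. An approach through the limit of the sequence runs into equality tests for products of gamma values~\cite{NPSW}. An alternative is to show that every sufficiently late term differs from $t$ at some prime. In this way Kenison, Nosan, Shirmohammadi and Worrell~\cite{KNSW} proved decidability when $f$ and $g$ have different splitting fields, and when they are monic and split over a quadratic field.

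Their procedures compute a threshold and inspect every term below it. They do not estimate the threshold, and following the constants gives a doubly exponential value in both cases. In the first case a prime is supplied by Chebotarev's theorem, in a field whose degree may be exponential in the input size. In the second case a counting argument of Chebyshev type applies only once $\log n$ exceeds a power of the coefficients. Exhaustive search would be slow even with a singly exponential threshold, and a single term near that threshold can have exponentially many digits.

\paragraph{Contributions}
We treat two classes of recurrences, defined in Section~\ref{sec:pre}. The \emph{asymmetric} class contains all recurrences in which $f$ and $g$ have different splitting fields. The \emph{quadratic} class contains all those in which $fg$ splits over a field of degree at most two. Let $d\ge2$ bound the degree of $fg$, let $H\ge2$ bound the coefficients of $f$ and $g$, and let $\hgt$ be the logarithmic height. Suppose that $u_0=1$ and $t\neq0$. Our results are as follows.
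\begin{itemize}
\item For an asymmetric recurrence, $u_n=t$ implies $n\le H^{O(d^4)}(1+\hgt(t))$ (Theorem~\ref{thm:asym}).
\item For a quadratic recurrence, $u_n=t$ implies $n\le(dH)^{O(1)}(1+\hgt(t))$, unless $u_n$ is a rational function of $n$ up to the sign $(-1)^n$. In that case, if $g\ne\pm f$, we have $\log n\le2\hgt(t)+O(d^4\log H)$ (Theorem~\ref{thm:quad}). A power of $H$ is unavoidable (Example~\ref{ex:sharp}).
\item For every hypergeometric sequence, deciding whether $t$ occurs before an index given in binary is in $\coNP$ (Theorem~\ref{thm:bounded}).
\item The Membership Problem for asymmetric and for quadratic recurrences is in $\coNP$. For quadratic recurrences it is solvable in pseudo-polynomial time. For asymmetric recurrences it is solvable in polynomial time under the Generalised Riemann Hypothesis (Theorem~\ref{thm:main}).
\end{itemize}
All implied constants are absolute. To our knowledge, no such complexity bounds were previously available, even for rational parameters.

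The first bound avoids the splitting field: we compare zeta functions of fields of degree at most $d^2$. The second rests on a theorem, uniform in the polynomial, that gives prime factors larger than $n^{1+\delta}$ among the values of a quadratic on a short interval. Neither argument is affected by exceptional zeros of $L$-functions.

\paragraph{Related Work}
Decidability for rational parameters is due to Nosan, Pouly, Shirmohammadi and Worrell~\cite{NPSW}. Kenison~\cite{Ken} treats the Membership and Threshold Problems for monic recurrences with quadratic parameters by transcendence methods, in part under Schanuel's conjecture. Kenison, Konieczny, Luca, Scoones, Shirmohammadi and Worrell~\cite{KKLSSW} prove $\hgt(u_n)\gg n$ for two classes of sequences, with constants that depend on the sequence. Their bound for quadratic parameters allows up to three quadratic fields, but it is not effective. They also decide Membership for further $p$-asymmetric recurrences.

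We keep two ideas from~\cite{KNSW}: the use of a prime modulo which $f$ and $g$ have different numbers of roots, based on~\cite{AMM}, and the use of large prime factors of a quadratic at arguments close to $n$. For the latter, \cite{KNSW} adapts~\cite{ESTW}. We use instead the method of Hooley~\cite{Hoo}, and supply the uniformity that we need. Stronger exponents for long intervals can be found in~\cite{GM}, and a power gain for a fixed polynomial of any degree in~\cite{Lee}. Our bound for the least asymmetric prime adapts a familiar argument for effective multiplicity one~\cite{Bru}; see~\cite{CLZ} for related bounds on least primes.

\paragraph{Structure}
Section~\ref{sec:pre} sets up notation and the two classes. Section~\ref{sec:primes} concerns prime divisors of quadratic polynomials. The index bounds are proved in Sections~\ref{sec:asym} and~\ref{sec:quad}, and the complexity bounds in Section~\ref{sec:complexity}. Section~\ref{sec:discussion} describes what we have not been able to prove. The appendix derives an estimate on primes in progressions from the literature.

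\section{Preliminaries}\label{sec:pre}

\paragraph{Hypergeometric Sequences}
An instance of the Membership Problem lists all coefficients of $f$ and $g$, together with $u_0$ and $t$, in binary. It is in \emph{standard form} if $u_0=1$, $t\ne0$, and $g$ has no positive integer root. We assume this until Section~\ref{sec:complexity}. With $d$ and $H$ as above, every parameter has modulus at most $2H$, and every factor of $f$ or $g$ in $\Z[x]$ has leading coefficient of modulus at most $H$.

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\eu(x)=\exp(2\pi ix)$. Constants implied by $O$ and $\ll$ are absolute. GRH is the Riemann Hypothesis for Dedekind zeta functions.

\paragraph{Heights}
For coprime non-zero integers $a,b$ put $\hgt(a/b)=\log\max(|a|,|b|)$. For $x,y\in\Q^\times$ we have
\begin{equation}\label{eq:ht}
\hgt(xy^{\pm1})\le\hgt(x)+\hgt(y),\qquad 2\hgt(x)\ge\sum_p|v_p(x)|\log p .
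\end{equation}

\paragraph{Shift classes}
We use a standard normal form (compare~\cite{NPSW,KKLSSW}). Consider the primitive irreducible factors of $fg$ with positive leading coefficient, and group together those that differ by an integer shift of $x$. In the $i$th group choose the member $h_i$ such that every member has the form $h_i(x+a)$ with $a\ge0$. Necessarily $a\le4H$. Thus
\[
\frac{g(x)}{f(x)}=c\prod_i\prod_{a\ge0}h_i(x+a)^{e_i(a)},
\]
where the numerator and denominator of $c\in\Q^\times$ are at most $H$ in modulus. Put $E_i=\sum_ae_i(a)$ and $m_i(j)=\sum_{a\ge j}e_i(a)$. Telescoping gives
\begin{equation}\label{eq:normal}
u_n=c^nw_n\frac{R(n)}{R(0)},\qquad
w_n=\prod_i\prod_{k=1}^nh_i(k)^{E_i},\qquad
R(x)=\prod_i\prod_{j\ge1}h_i(x+j)^{m_i(j)}.
\end{equation}
The product defining $R$ has at most $4dH$ factors, counted with multiplicity. Hence
\begin{equation}\label{eq:R}
\hgt\bigl(R(n)/R(0)\bigr)\ll d^2H\log(nH)\qquad(n\ge1).
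\end{equation}
The recurrence has \emph{rational type} if $c=\pm1$ and every $E_i$ is zero.

\paragraph{Two classes of recurrences}
We call~\eqref{eq:rel} \emph{quadratic} if the polynomials $h_i$ with $E_i\ne0$ all split over one field of degree at most two.

For an automorphism $\sigma$ of the splitting field of $fg$, let $\pi_f(\sigma)$ be the number of roots of $f$ fixed by $\sigma$, counted with multiplicity, and define $\pi_g$ likewise. We call~\eqref{eq:rel} \emph{asymmetric} if $\pi_f\ne\pi_g$. By Chebotarev's theorem, this means that the recurrence is $p$-asymmetric in the sense of~\cite{KNSW} for infinitely many $p$.

If $f$ and $g$ have different splitting fields then the recurrence is asymmetric. Indeed, if the degrees differ, take $\sigma$ to be the identity. Otherwise take $\sigma$ fixing all roots of one polynomial but not all roots of the other.

\paragraph{Primes in progressions}
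We need the following short-interval form of Linnik's theorem. It is a consequence of a theorem of Gallagher~\cite{Gal}; see Appendix~\ref{app}.

\begin{theorem}\label{thm:linnik}
There is an absolute constant $c_0$ such that, if $\gcd(a,q)=1$, $Q\ge\max(q,2)$, $x\ge Q^{c_0}$ and $x/Q\le y\le x/2$, then
\[
\sum_{\substack{x-y<p\le x\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p\gg\frac{y}{Q^2}.
\]
\end{theorem}

\section{Large Prime Divisors of Quadratic Polynomials}\label{sec:primes}

In this section $h(x)=Ax^2+Bx+h(0)\in\Z[x]$ is primitive and irreducible, with $A>0$ and discriminant $D$. Put $\Omega=2A|D|$, and let $\rho(m)$ be the number of roots of $h$ modulo $m$.

\begin{theorem}\label{thm:big}
There are absolute constants $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, suppose that the coefficients of $h$ are at most $n^\delta$ in modulus, and let $L$ be an integer with $n^{1-\delta}\le L\le n/2$. Put $I=\{n-L+1,\dots,n\}$ and $\Pi=\prod_{k\in I}|h(k)|$. Then
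\[
\sum_{p>n^{1+\delta}}v_p(\Pi)\log p\ge\tfrac15L\log n .
\]
\end{theorem}

The difficulty lies with the primes between $L$ and $n^{1+\delta}$. We control them with a sieve, which requires an estimate for exponential sums.

\subsection{Weyl sums}

\begin{lemma}\label{lem:weyl}
There is an absolute constant $c_1$ with the following property. If the coefficients of $h$ are at most $U$ in modulus, $q\ge1$ and $j\ne0$ are integers, and $1\le X\le X'\le2X$, then
\[
\sum_{\substack{X<m\le X'\\ q\mid m,\ \gcd(m,\Omega)=1}}\ \sum_{\substack{\nu\bmod m\\ m\mid h(\nu)}}\eu\Bigl(\frac{j\nu}{m}\Bigr)\ll(Uq|j|)^{c_1}X^{4/5}.
\]
\end{lemma}

\begin{proof}
Write $[a,b,c]$ for the form $a\xi^2+b\xi\eta+c\eta^2$. To a root $\nu$ modulo $m$ attach
\[
F=[M,y,h(\nu)/m],\qquad M=Am,\quad y=2A\nu+B .
\]
This identifies the pairs $(m,\nu\bmod m)$ with the integral forms $[M,y,*]$ of discriminant $D$ that satisfy $M>0$, $A\mid M$ and $y\equiv B\pmod{2A}$, taken modulo the substitution $\xi\mapsto\xi+\eta$.

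To keep the fundamental unit out of the estimates when $D>0$, we reduce a definite form in place of $F$. Put $\kappa=(D+|D|)/4$ and
\[
F^+=F+\frac{\kappa\eta^2}{M}=\frac{(2M\xi+y\eta)^2+|D|\eta^2}{4M}.
\]
This form is positive definite of discriminant $-|D|$, and $|F|\le F^+$. Since $D$ is not a square, $F^+\ge1$ at all non-zero integer vectors.

Choose $\gamma=\left(\begin{smallmatrix}r&r'\\ s&s'\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ such that $Q^+=F^+\circ\gamma^{-1}=[a^+,b^+,c^+]$ satisfies
\begin{equation}\label{eq:red}
-a^+\le b^+\le a^+\le c^+ .
\end{equation}
The number $\omega$ of such $\gamma$ is $2$, $4$ or $12$, and depends only on which inequalities in~\eqref{eq:red} are equalities. Let $Q=F\circ\gamma^{-1}=[a,b,c]$. Then
\begin{equation}\label{eq:Qplus}
M=Q(r,s)=Q^+(r,s),\qquad Q^+=Q+\kappa(r\eta-s\xi)^2/M .
\end{equation}
We have $a^+\ge1$ and $3a^+c^+\le|D|$. Hence $|a|,|c|\le|D|$, and there are $O(D^2)$ possibilities for $Q$, all with coefficients $O(|D|)$. Also $r^2+s^2\le2Q^+(r,s)$, so $|r|,|s|\le Z:=2\sqrt{AX}$.

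Conversely, $Q$ and the primitive vector $(r,s)$ determine $F$ up to the substitution above. The sum in the lemma is therefore a sum over triples $(Q,r,s)$ with weights $1/\omega$.

From $rs'-r's=1$ we obtain the identities
\begin{equation}\label{eq:ident}
yr=2Mr'+br+2cs,\qquad ys=2Ms'-2ar-bs .
\end{equation}
When $A\mid M$, they show that $y\equiv B\pmod{2A}$ if and only if $Br\equiv br+2cs$ and $Bs\equiv-2ar-bs$ modulo $2A$. Thus, apart from $\gcd(r,s)=1$, all arithmetic conditions on a triple depend only on $Q$ and on $(r,s)$ modulo $q'=2Aq\Omega$. By~\eqref{eq:Qplus}, the conditions~\eqref{eq:red} and $X<m\le X'$ are quadratic inequalities in $(r,s)$. For fixed $Q$ and $s$ they confine $r$ to $O(1)$ intervals, on each of which $\omega$ is constant.

The terms with $s=0$ contribute $O(D^2)$. For $s\ne0$ let $\bar r$ be the inverse of $r$ modulo $s$. As $\nu/m=(y-B)/(2M)$, the second identity in~\eqref{eq:ident} gives
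\[
\eu(j\nu/m)=\eu(j\bar r/s)+O\bigl(|j|U^{O(1)}Z/(X|s|)\bigr).
\]
These errors sum to $O(|j|U^{O(1)}\log2X)$.

Weil's bound says that a complete Kloosterman sum modulo $|s|$ with one frequency equal to $j$ has modulus at most $\tau(|s|)\,|js|^{1/2}$, where $\tau$ counts divisors~\cite[Corollary~11.12]{IK}. Cutting into blocks of length $|s|$ and completing, we get, for every real $\vartheta$ and every interval $J\subseteq[-Z,Z]$,
\[
\sum_{r\in J,\ \gcd(r,s)=1}\eu\Bigl(\frac{j\bar r}{s}+\vartheta r\Bigr)\ll|j|^{1/2}\Bigl(1+\frac Z{|s|}\Bigr)|s|^{3/5}.
\]
Averaging over $\vartheta\in\frac1{q'}\Z/\Z$ gives the same bound when $r$ is restricted to a class modulo $q'$. Summing over these classes, over $s$ and over $Q$ yields $O(D^2q'|j|^{1/2}Z^{8/5})$, as required.
\end{proof}

\subsection{Primes of intermediate size}

\begin{lemma}\label{lem:sieve}
Let $\delta$ be at most a sufficiently small absolute constant, and let $n$ be large. Let $h$, $L$ and $I$ be as in Theorem~\ref{thm:big}, and let $L\le X\le n^{1+\delta}$. The number of pairs $(p,k)$ with $X<p\le2X$, $k\in I$ and $p\mid h(k)$ is $O(L/\log n)$, with a constant independent of $\delta$.
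\end{lemma}

\begin{proof}
We use smooth Selberg weights, as in~\cite{Poly}. Put $z=n^{1/(40+40c_1)}$. Fix a smooth real function $\phi$ supported in $[-1,1]$ with $\phi(0)=1$, and set
\[
W(m)=\sum_{\ell\mid m}\mu(\ell)\,\phi\Bigl(\frac{\log\ell}{\log z}\Bigr).
\]
Fix also a Schwartz function $w\ge0$ such that $w\ge1$ on $[-1,0]$ and $\widehat w$ is supported in $[-1,1]$. A prime $p>X$ has $W(p)=1$ and $p\nmid\Omega$. Let $\sum_m'$ denote summation over $X<m\le2X$ with $\gcd(m,\Omega)=1$. By Poisson summation, the number of pairs is at most
\[
\sideset{}{'}\sum_mW(m)^2\sum_{\substack{k\in\Z\\ m\mid h(k)}}w\Bigl(\frac{k-n}L\Bigr)
=\sideset{}{'}\sum_mW(m)^2\,\frac Lm\sum_j\widehat w\Bigl(\frac{jL}m\Bigr)\sum_{\substack{\nu\bmod m\\ m\mid h(\nu)}}\eu\Bigl(\frac{j(\nu-n)}m\Bigr).
\]
Only terms with $|j|\le2X/L\le2n^{2\delta}$ occur.

Consider first $j\ne0$. The function $m\mapsto(L/m)\widehat w(jL/m)\eu(-jn/m)$ is bounded and has variation $O(n^{3\delta})$ on $[X,2X]$. Expanding $W(m)^2$ gives at most $z^2$ conditions $q\mid m$, with $q\le z^2$ and bounded coefficients. By partial summation and Lemma~\ref{lem:weyl}, these terms contribute
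\[
\ll z^{2+2c_1}n^{4/5+O(\delta)}=n^{17/20+O(\delta)}\ll L/\log n .
\]

The term $j=0$ is $O\bigl((L/X)\sum_m'\rho(m)W(m)^2\bigr)$. By Fourier inversion there is a Schwartz function $\psi$ with $\phi(u)=\int\psi(\tau)\exp(-(1+i\tau)u)\,d\tau$. Hence
\[
W(m)=\int\psi(\tau)\prod_{p\mid m}\bigl(1-p^{-(1+i\tau)/\log z}\bigr)\,d\tau .
\]
The Cauchy--Schwarz inequality gives $\rho(m)W(m)^2\ll\int|\psi(\tau)|G_\tau(m)\,d\tau$ for $m$ coprime to $\Omega$, where
\[
G_\tau(m)=\rho(m)\prod_{p\mid m}\min\Bigl(2,\frac{(1+|\tau|)\log p}{\log z}\Bigr)^2 .
\]
Set $G_\tau(m)=0$ for all other $m$. Then $G_\tau$ is multiplicative and takes values in $[0,8]$ at prime powers. For any such function~\cite[Theorem~01]{HT},
\[
\sum_{m\le2X}G_\tau(m)\ll\frac X{\log X}\exp\Bigl(\sum_{p\le2X}\frac{G_\tau(p)}p\Bigr).
\]
Split the last sum at $z^{1/(1+|\tau|)}$. Mertens' estimates and $\log X\ll\log z$ bound it by $8\log(1+|\tau|)+O(1)$. Since $\psi$ decays rapidly, the term $j=0$ is $O(L/\log n)$.
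\end{proof}

\subsection{Proof of Theorem~\ref{thm:big}}
We take $\delta$ small and then $n_0$ large. For $k\in I$ we have $n^2\ll|h(k)|\le n^3$, so
\begin{equation}\label{eq:total}
\log\Pi\ge2L\log n-O(L).
\end{equation}

For every prime $p$ we claim that
\begin{equation}\label{eq:local}
v_p(\Pi)\log p\le\frac{2L\log p}{p-1}+6\log n .
\end{equation}
By Gauss's lemma, $h$ is a product of two primitive linear polynomials over the integers of $\overline{\Q}_p$. Such a factor $\lambda$ either takes only unit values on $\Z$ or has a unit as leading coefficient. In the second case choose $k_0\in I$ maximising $v_p(\lambda(k_0))$. For $k\ne k_0$ we have $v_p(\lambda(k))\le v_p(k-k_0)$, and these bounds sum to at most $v_p((L-1)!)\le L/(p-1)$. The value at $k_0$ contributes at most $3\log n$ to the left side of~\eqref{eq:local}. This proves the claim.

Let $\chi$ be the character of $\Q(\sqrt D)$, so that $\rho(p)=1+\chi(p)$ for $p\nmid\Omega$. Put $\sigma=1+1/\log n$. The standard bound $-L'(\sigma,\chi)/L(\sigma,\chi)\le O(\log\Omega)$ from~\cite[Chapter~14]{Dav} gives
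\[
\sum_{p\nmid\Omega}\frac{\rho(p)\log p}{p^\sigma}\le-\frac{\zeta'}{\zeta}(\sigma)-\frac{L'}{L}(\sigma,\chi)\le\log n+O(\log\Omega).
\]
By Mertens' theorem,
\[
\sum_{p\le n}\frac{2(1-p^{1-\sigma})\log p}p=\frac{2}{\exp(1)}\log n+O(1).
\]
Adding these and using $\log\Omega\ll\delta\log n$, we find that
\[
\sum_{p\le n,\ p\nmid\Omega}\frac{\rho(p)\log p}{p}\le(1.74+O(\delta))\log n .
\]
If $p\nmid\Omega$ then either $\rho(p)=2$, or $\rho(p)=0$ and $p\nmid\Pi$. So~\eqref{eq:local} and $\pi(L)\log n\ll L$ yield
\[
\sum_{p\le L}v_p(\Pi)\log p\le(1.74+O(\delta))L\log n .
\]

The range $L<p\le n^{1+\delta}$ is covered by $O(\delta\log n)$ dyadic intervals. By Lemma~\ref{lem:sieve} it contains $O(\delta L)$ pairs $(p,k)$ with $p\mid h(k)$, and each contributes at most $3\log n$. Subtracting both ranges from~\eqref{eq:total} leaves at least $(0.26-O(\delta))L\log n$. This proves the theorem.\qed

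\section{Index Bounds: Different Splitting Fields}\label{sec:asym}

We first bound the least prime that distinguishes two \'etale algebras. By an \'etale algebra $\mathcal A$ we mean a finite, possibly empty, product of number fields. Its discriminant $D_{\mathcal A}$ and zeta function $\zeta_{\mathcal A}$ are the products of the absolute discriminants and the zeta functions of these fields. Let $\kappa_{\mathcal A}$ be the number of fields, and let $a_{\mathcal A}(p)$ be the total number of their prime ideals of norm $p$.

\begin{lemma}\label{lem:least}
Let $\mathcal A$ and $\mathcal B$ be \'etale algebras of dimension at most $N$ with $\kappa_{\mathcal A}>\kappa_{\mathcal B}$. Let $\Delta$ be a positive integer such that $D_{\mathcal A}$ and $D_{\mathcal B}$ divide $\Delta^{2N}$, and put $E=N^2+N\log\Delta$. There is a prime $p\nmid\Delta$ with $a_{\mathcal A}(p)\ne a_{\mathcal B}(p)$ and $\log p\ll E$. Under GRH there is such a prime with $p\ll E^3$.
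\end{lemma}

\begin{proof}
Write
\[
Z_{\mathcal A}(s)=\prod_{p\nmid\Delta}\bigl(1+a_{\mathcal A}(p)p^{-s}\bigr)=\sum_m b_{\mathcal A}(m)m^{-s}=\zeta_{\mathcal A}(s)G_{\mathcal A}(s).
\]
At $p\nmid\Delta$, the Euler factor of $G_{\mathcal A}$ is $(1+ap^{-s})(1-p^{-s})^a$, with $a=a_{\mathcal A}(p)\le N$, times at most $N$ factors $1-p^{-js}$ with $j\ge2$. Its modulus is at most $\exp(O(N^2p^{-3/2}))$ for $\Re s\ge3/4$, and its value at $1$ is at least $\exp(-O(N^2p^{-2}))$. At $p\mid\Delta$ the corresponding bounds are $2^N$ and $2^{-N}$. Thus $G_{\mathcal A}$ is holomorphic for $\Re s\ge3/4$, where $|G_{\mathcal A}|\le\exp(O(E))$, and $G_{\mathcal A}(1)\ge\exp(-O(E))$.

We use two facts about a number field $\mathbb K$ of degree $\nu$. The convexity bound~\cite[Theorem~4]{Rad} gives
\[
|\zeta_{\mathbb K}(s)|\le\exp(O(\nu))\bigl(D_{\mathbb K}(2+|\Im s|)^\nu\bigr)^{1/2}
\qquad(3/4\le\Re s\le2,\ |s-1|\ge1/4).
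\]
The residue of $\zeta_{\mathbb K}$ at $1$ is $\gg D_{\mathbb K}^{-1/2}$. This follows from the class number formula, since the regulator divided by the number of roots of unity is bounded below by an absolute constant~\cite{Zim}.

For $x\ge1$ we move the line of integration to $\Re s=3/4$ and obtain
\begin{align*}
\sum_{m\le x}b_{\mathcal A}(m)\Bigl(1-\frac mx\Bigr)^N
&=\frac1{2\pi i}\int_{\Re s=2}\frac{N!\,Z_{\mathcal A}(s)x^s}{s(s+1)\cdots(s+N)}\,ds\\
&=xP_{\mathcal A}(\log x)+O\bigl(\exp(O(E))x^{3/4}\bigr).
\end{align*}
Here $P_{\mathcal A}$ is a polynomial of degree $\kappa_{\mathcal A}-1$ with leading coefficient at least $\exp(-O(E))$. The same formula holds for $\mathcal B$, with a polynomial $P_{\mathcal B}$ that is zero or has smaller degree.

Suppose that $a_{\mathcal A}(p)=a_{\mathcal B}(p)$ for all $p\le X$ with $p\nmid\Delta$, where $\log X\ge N$. The two sums then agree for $x\le X$, so
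\[
|P_{\mathcal A}(y)-P_{\mathcal B}(y)|\le\exp(O(E)-y/4)\qquad(0\le y\le\log X).
\]
Take the $(\kappa_{\mathcal A}-1)$th finite difference, with unit steps ending at $y=\log X$. It shows that the leading coefficient of $P_{\mathcal A}$ is at most $\exp(O(E))X^{-1/4}$. Hence $\log X\ll E$.

Under GRH, the sum of $\log\mathrm N\mathfrak p$ over prime ideals of $\mathbb K$ of norm at most $x$ is $x+O(\sqrt x\log x\,(\log D_{\mathbb K}+\nu\log x))$~\cite{LO}. Discarding the ideals of higher degree and those above $\Delta$, we get
\[
\sum_{p\le x,\ p\nmid\Delta}\bigl(a_{\mathcal A}(p)-a_{\mathcal B}(p)\bigr)\log p\ge x-O\bigl(E\sqrt x\log^2x\bigr).
\]
The right side is positive when $x$ is a large multiple of $E^3$.
\end{proof}

\begin{theorem}\label{thm:asym}
There is an absolute constant $C$ such that every asymmetric recurrence with $u_0=1$ satisfies
\[
\hgt(u_n)\ge n/T\qquad\text{whenever }n\ge T\text{ and }u_n\ne0,
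\]
where $T=H^{Cd^4}$. Under GRH one may take $T=(d\log2H)^C$.
\end{theorem}

\begin{proof}
Let $\Lambda\le H^2$ be the modulus of the leading coefficient of $fg$, and put
\[
\Delta=\Lambda\prod_{\alpha\ne\alpha'}|\Lambda\alpha-\Lambda\alpha'|,
\]
where the product is over ordered pairs of distinct parameters. The numbers $\Lambda\alpha$ are algebraic integers. So $\Delta$ is a positive integer divisible by the discriminant of each $\Q(\alpha)$, and $\log\Delta\ll d^2\log H$.

Let $\mathcal A_f$ be the product of the fields $\Q[x]/(h)$ over the irreducible factors $h$ of $f$, with multiplicity. Define $\mathcal A_g$ in the same way. By Burnside's lemma, $\mathcal A_f\otimes\mathcal A_g$ is a product of $\langle\pi_f,\pi_g\rangle$ fields, where $\langle\,,\rangle$ is the inner product of characters. Since $\langle\pi_f-\pi_g,\pi_f-\pi_g\rangle>0$, one of $\langle\pi_f,\pi_f\rangle$ and $\langle\pi_g,\pi_g\rangle$ exceeds $\langle\pi_f,\pi_g\rangle$. Suppose it is the first; the other case is identical.

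Apply Lemma~\ref{lem:least} with $\mathcal A=\mathcal A_f\otimes\mathcal A_f$, $\mathcal B=\mathcal A_f\otimes\mathcal A_g$ and $N=d^2$. The hypothesis on discriminants holds because $D_{\mathcal A_f}$ and $D_{\mathcal A_g}$ divide $\Delta^d$, and the tensor product of the maximal orders is an order. For $p\nmid\Delta$ with Frobenius element $\sigma$ we have $a_{\mathcal A}(p)=\pi_f(\sigma)^2$ and $a_{\mathcal B}(p)=\pi_f(\sigma)\pi_g(\sigma)$. We therefore obtain a prime $p\nmid\Delta$ with $\pi_f(\sigma)\ne\pi_g(\sigma)$ and $p\le H^{O(d^4)}$. Under GRH, $p\le(d\log2H)^{O(1)}$.

As $p\nmid\Delta$, the parameters are $p$-integral and have distinct residues. Those outside $\Z_p$ are therefore not congruent to any integer. The polynomials $f$ and $g$ have $\pi_f(\sigma)$ and $\pi_g(\sigma)$ roots in $\Z_p$.

Suppose that $u_n\ne0$. Choose $J\ll d\log(nH)$ such that $p^J$ exceeds $n$ and all $|f(k)g(k)|$ with $1\le k\le n$. For a parameter $\alpha\in\Z_p$,
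\[
\sum_{k=1}^nv_p(k-\alpha)=\sum_{j=1}^J\Bigl(\frac n{p^j}+O(1)\Bigr)=\frac n{p-1}+O(J).
\]
Hence $|v_p(u_n)|\ge n/(p-1)-O(d^2\log(nH))$. The theorem follows from~\eqref{eq:ht}.
\end{proof}

\section{Index Bounds: Quadratic Splitting Fields}\label{sec:quad}

\begin{theorem}\label{thm:quad}
There is an absolute constant $C$ such that the following hold for every quadratic recurrence in standard form.
\begin{enumerate}
\item[(a)] If it does not have rational type, then $\hgt(u_n)\ge n/T$ for all $n\ge T$, where $T=(dH)^C$.
\item[(b)] If it has rational type and $g\ne\pm f$, then $\log n\le2\hgt(u_n)+Cd^4\log H$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

We use the notation of~\eqref{eq:normal}, and call $h_i$ \emph{active} if $E_i\ne0$. Part~(a) is proved in Sections~\ref{sub:irr}--\ref{sub:a}, where we assume that $n$ exceeds a sufficiently large absolute power of $H$. Part~(b) is proved in Section~\ref{sub:b}.

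\subsection{Irrational parameters}\label{sub:irr}
Suppose that some active polynomial has degree two. There is a square-free integer $\beta$ such that every active quadratic $h_i=A_ix^2+B_ix+h_i(0)$ has discriminant $b_i^2\beta$, with $b_i$ a positive integer. Put $\mu_i=B_i/(2A_i)$ and $\lambda_i=b_i/A_i$. The roots of $h_i$ are $-\mu_i\pm\lambda_i\sqrt\beta/2$, and
\[
A_i\le H,\qquad|\mu_i|\le2H,\qquad b_i\le4H^2 .
\]
Number the active quadratics so that $\lambda_1$ is least. Put $L=\lfloor n/(16H^3)\rfloor$ and $I=\{n-L+1,\dots,n\}$, and let $\delta$ be as in Theorem~\ref{thm:big}.

\begin{lemma}\label{lem:isolate}
Let $p>n^{1+\delta}$ divide $h_1(k)$ for some $k\in I$. If $p\mid h_i(k')$, where $h_i$ is active and $1\le k'\le n$, then $i=1$ and $k'=k$.
\end{lemma}

\begin{proof}
If $h_i$ is linear then $0<|h_i(k')|<p$, so $h_i$ is quadratic. Completing the square gives
\[
(2A_1k+B_1)^2\equiv b_1^2\beta,\qquad(2A_ik'+B_i)^2\equiv b_i^2\beta\pmod p .
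\]
Hence $b_i(2A_1k+B_1)\equiv\pm b_1(2A_ik'+B_i)\pmod p$. Both sides are $O(H^3n)$, so they are equal. That is,
\[
k'+\mu_i=\pm\frac{\lambda_i}{\lambda_1}(k+\mu_1).
\]
The minus sign would give $k'<0$. If $\lambda_i>\lambda_1$ then $\lambda_i/\lambda_1\ge1+1/(A_ib_1)\ge1+1/(4H^3)$, and so
\[
k'\ge\Bigl(1+\frac1{4H^3}\Bigr)(n-L-2H)-2H>n .
\]
Therefore $\lambda_i=\lambda_1$ and $\mu_1-\mu_i=k'-k$ is an integer. The roots of $h_i$ are then an integer translate of those of $h_1$. It follows that $i=1$ and $k'=k$.
\end{proof}

Let $\Pi=\prod_{k\in I}|h_1(k)|$. By Lemma~\ref{lem:isolate}, every prime $p>n^{1+\delta}$ that divides $\Pi$ satisfies $v_p(c^nw_n)=E_1v_p(\Pi)$. The coefficients of $h_1$ are at most $4H^3$ in modulus, so Theorem~\ref{thm:big} applies. With~\eqref{eq:ht} it gives
\begin{equation}\label{eq:irr}
\hgt(c^nw_n)\ge\tfrac1{10}L\log n\gg\frac{n\log n}{H^3}.
\end{equation}

\subsection{Rational parameters}
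Suppose next that there are active polynomials and that all of them are linear. Write $h_i=q_ix+a_i$, where $\gcd(q_i,a_i)=1$, $1\le q_i\le H$ and $|a_i|\le2H^2$. Number them so that $q=q_1$ is greatest. Consider a prime $p$ with
\[
p\equiv a_1\pmod q,\qquad(q-\tfrac13)n<p\le(q-\tfrac16)n .
\]
Then $p=h_1(k)$ for some $k$ with $1\le k\le n$.

Suppose that $p\mid h_i(k')$, where $h_i$ is active and $1\le k'\le n$. The value $h_i(k')$ is non-zero and lies between $-2H^2$ and $q_in+2H^2$. This forces $q_i=q$ and $h_i(k')=p$. Then $a_i\equiv a_1\pmod q$, so $i=1$ and $k'=k$. Thus $v_p(c^nw_n)=E_1\ne0$. Theorem~\ref{thm:linnik}, with $Q=6H$, $x=(q-\frac16)n$ and $y=n/6$, gives
\begin{equation}\label{eq:rat}
\hgt(c^nw_n)\gg n/H^2 .
\end{equation}

\subsection{Concluding the proof of Theorem~\ref{thm:quad}(a)}\label{sub:a}
If no polynomial is active then $w_n=1$ and $c\ne\pm1$, so $\hgt(c^nw_n)\ge n\log2$. Together with~\eqref{eq:irr} and~\eqref{eq:rat}, this gives $\hgt(c^nw_n)\gg n/H^3$ in all cases. By~\eqref{eq:R}, the factor $R(n)/R(0)$ changes the height by $O(d^2H\log(nH))$. This is less than half of the lower bound once $n$ exceeds a large absolute power of $dH$.\qed

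\subsection{Rational type}\label{sub:b}
Now $u_n=(\pm1)^nR(n)/R(0)$, and $R$ is not constant because $g\ne\pm f$. The degree of $R$ can be exponential in the input size, so a general bound on the roots of polynomials would be doubly exponential. We use the fact that the factors of $R$ come in few blocks. We may assume that $n\ge4H$.

A \emph{run} consists of an index $i$ and a maximal interval of integers $j\ge1$ on which $m_i(j)$ is constant and non-zero. There are at most $d$ runs, and $|m_i(j)|\le d$. Let $(i,J)$ be a longest run, of length $\ell$. Put $y_j=|h_i(n+j)|$ for $j\in J$, so that $y_j\ge n/2$.

Let $S$ be the set of pairs $(i',j'-j)\ne(i,0)$ with $j\in J$ and $m_{i'}(j')\ne0$. Each run contributes at most $2\ell$ pairs to $S$. Put
\[
Z=\prod_{(i',l)\in S}\bigl|\Res\bigl(h_i(x),h_{i'}(x+l)\bigr)\bigr| .
\]
Each resultant is a non-zero integer of modulus at most $H^{2d}(8H)^{d^2}$. Hence $\log Z\ll d^3\ell\log H$.

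Fix a prime $p$, and choose $j_0\in J$ maximising $v_p(y_{j_0})$. For each other factor $h_{i'}(n+j')$ of $R(n)$, its greatest common divisor with $y_{j_0}$ divides the resultant indexed by $(i',j'-j_0)$. Distinct factors have distinct indices. This has two consequences:
\[
\sum_{j\in J}v_p(y_j)\le v_p(y_{j_0})+v_p(Z),\qquad
v_p(y_{j_0})\le|v_p(R(n))|+d\,v_p(Z).
\]
The first follows from the choice of $j_0$. The second is clear if $v_p(y_{j_0})\le v_p(Z)$. Otherwise every other factor has valuation at most that of its resultant, so those factors alter $v_p(R(n))$ by at most $d\,v_p(Z)$.

Multiply by $\log p$ and sum over $p$. By~\eqref{eq:ht},
\[
\ell\log(n/2)\le2\hgt(R(n))+(d+1)\log Z .
\]
Finally, $\hgt(R(n))\le\hgt(u_n)+\hgt(R(0))$ and $\hgt(R(0))\ll d^3\ell\log H$. Dividing by $\ell$ proves Theorem~\ref{thm:quad}(b).\qed

\begin{example}\label{ex:sharp}
Let $f(x)=3x^2+x+1$ and $g(x)=f(N+1-x)$, with $u_0=1$ and $t=1/f(N+1)$. The parameters lie in $\Q(\sqrt{-11})$. The recurrence does not have rational type, because the real parts of the roots of $f$ and $g$ differ by $1/3$ modulo $\Z$.

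For $n\le N$, the term $u_n$ is the product of the $n$ largest of $f(1),\dots,f(N)$ divided by the product of the $n$ smallest. So $u_n\ge1$ for $n\le N$, and $u_N=1$. Since $u_{N+1}=f(0)/f(N+1)=t$, the target first occurs at index $N+1$. Here $H\ll N^2$, and the instance has size $O(\log N)$.

Thus a power of $H$ is needed in Theorem~\ref{thm:quad}(a), and the least index can be exponential in the input size. The sequences $2^n$ and $n+1$ show that the dependence on $\hgt(t)$ has the right order in parts~(a) and~(b) respectively.
\end{example}

\section{Complexity}\label{sec:complexity}

An instance of the \emph{Bounded Membership Problem} contains in addition an integer $N$ in binary, and asks whether $u_n=t$ for some $n\le N$. The next theorem makes no assumption on the parameters.

\begin{theorem}\label{thm:bounded}
The Bounded Membership Problem for hypergeometric sequences is in $\coNP$.
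\end{theorem}

The cases $u_0=0$, $t=0$, $g=0$ and $g=\pm f$ can be decided in polynomial time. Otherwise we scale so that $u_0=1$, and reduce $N$ if necessary so that $g$ has no root in $\{1,\dots,N\}$. We first find a short list of candidate indices, and then show how to certify that a candidate fails.

\begin{lemma}\label{lem:cand}
In polynomial time one can compute a set of $O(d)$ indices that contains every $n\le N$ with $u_n=t$.
\end{lemma}

\begin{proof}
Put $\Phi(n)=\log|u_n/t|$. We claim that $\Phi(n)$ can be computed to within $2^{-b}$ in time polynomial in $b$ and the input size. It suffices to treat $\sum_{k=1}^n\log|k-\alpha|$ for a parameter $\alpha$. Roots of integer polynomials can be approximated in polynomial time. Moreover $|k-\alpha|\ge(NH)^{-O(d)}$, since $f(k)g(k)$ is a non-zero integer.

Partition $\{1,\dots,n\}$ into $O(\log(nH))$ intervals $[k_0,k_1]$, possibly singletons, with $k_1-k_0\le|k_0-\alpha|/2$. On such an interval,
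\[
\log|k-\alpha|=\log|k_0-\alpha|+\Re\log\Bigl(1+\frac{k-k_0}{k_0-\alpha}\Bigr).
\]
It is enough to keep $O(b+\log(dN))$ terms of the Taylor series. The resulting sums of powers of $k-k_0$ are evaluated exactly with Bernoulli polynomials. This proves the claim.

By isolating the real roots of $g^2-f^2$, we cover $\{0,\dots,N\}$ by $O(d)$ intervals, possibly singletons, on each of which $\Phi$ is strictly monotone. Within an interval, consecutive values differ by at least
\[
\varepsilon=\bigl((d+1)HN^d\bigr)^{-1},
\]
because the difference is the logarithm of a ratio of distinct positive integers not exceeding $1/\varepsilon$.

Run a binary search on each interval, evaluating $\Phi$ with error less than $\varepsilon/4$. If the computed value has modulus at most $\varepsilon/4$, then no other point of the interval can be a zero; record the current index and stop. Otherwise the computed sign is correct, and the search continues in the appropriate half.
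\end{proof}

\begin{lemma}\label{lem:cert}
Given $n\le N$ in binary, the assertion $u_n\ne t$ is in $\mathbf{NP}$.
\end{lemma}

\begin{proof}
The sign of $u_n$ is found by isolating the real roots of $fg$. If $|u_n|\ne|t|$, then $v_p(u_n)\ne v_p(t)$ for some prime $p$. This prime divides the numerator or denominator of $t$, or some $f(k)g(k)$ with $k\le n$, so it has polynomially many digits. We guess $p$ and test it for primality~\cite{AKS}.

It remains to compute $V(F,I)=\sum_{k\in I}v_p(F(k))$ for $F\in\{f,g\}$ and $I=\{1,\dots,n\}$. We use the root-lifting tree of~\cite{BLQ}. If $|I|\le1$, evaluate directly. Otherwise write $F=p^eF_1$, where $F_1$ is non-zero modulo $p$. Then
\[
V(F,I)=e|I|+\sum_rV\bigl(F_1(r+px),\ \{x\in\Z:r+px\in I\}\bigr),
\]
where $r\in\{0,\dots,p-1\}$ runs over the roots of $F_1$ modulo $p$. We guess these roots. The list is checked by substitution and by comparing its length with the degree of $\gcd(F_1,x^p-x)$ over $\Z/p\Z$.

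Suppose that $r$ has multiplicity $\mu$ modulo $p$. The coefficient of $x^\mu$ in $F_1(r+px)$ has valuation $\mu$, and all higher coefficients have larger valuation. After the common power of $p$ is removed, the reduction therefore has degree at most $\mu$. Consequently each level of the recursion has at most $d$ nodes. The length of the interval drops to at most $\lceil|I|/p\rceil$ at each step, so the depth is $O(\log N)$. The coefficients gain $O(d\log p)$ digits per level. The whole computation takes polynomial time.
\end{proof}

A certificate of non-membership consists of one certificate from Lemma~\ref{lem:cert} for each index in Lemma~\ref{lem:cand}. This proves Theorem~\ref{thm:bounded}. We can now state and prove the main result.

\begin{theorem}\label{thm:main}
The Membership Problem for recurrences that are asymmetric or quadratic is in $\coNP$. In particular, this holds if $f$ and $g$ have different splitting fields, or if $fg$ splits over a field of degree at most two. Moreover:
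\begin{enumerate}
\item[(a)] For quadratic recurrences, and for asymmetric recurrences of fixed degree, the problem is solvable in time polynomial in $H$ and the input size.
\item[(b)] Under GRH, the problem for asymmetric recurrences is solvable in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
We dispose of the trivial cases as before and scale so that $u_0=1$. If $g$ has a positive integer root then every solution is less than $2H$. Otherwise Theorem~\ref{thm:asym} or Theorem~\ref{thm:quad} applies. In all cases, every solution satisfies
\[
n\le N:=\bigl\lceil H^{C'd^4}\exp(2\hgt(t))\bigr\rceil
\]
for an absolute integer $C'$. This number has polynomially many digits, so Theorem~\ref{thm:bounded} gives membership in $\coNP$.

For~(a), suppose first that the instance is in standard form and has rational type. The numerator and denominator of $R$ have degree at most $4dH$ and can be expanded within the stated time. We solve $R(n)=\pm tR(0)$ in integers and check signs. In all other cases, Theorem~\ref{thm:asym} or Theorem~\ref{thm:quad}(a) bounds every solution by $T(1+\hgt(t))$, or the bound $2H$ applies, and we compute all terms up to that index. The same search proves~(b), using the conditional value of $T$ in Theorem~\ref{thm:asym}; that theorem does not require $g$ to be free of positive integer roots.
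\end{proof}

Both classes can be recognised in polynomial time. For the quadratic class this only requires factoring $fg$. For the asymmetric class, the inner products in the proof of Theorem~\ref{thm:asym} count the factors of one irreducible polynomial over the field defined by another, and these can be found by~\cite{Lan}.

\section{Discussion}\label{sec:discussion}

One would like to show that the Membership Problem is in $\coNP$, or even in $\mathbf P$, for all hypergeometric sequences. We have proved neither statement.

By Theorem~\ref{thm:bounded}, the first would follow from a singly exponential index bound in the remaining case, where $\pi_f=\pi_g$ and the parameters generate a field of degree at least three. Large prime factors of polynomial values exist in every degree~\cite{Lee}, but one must also prevent them from cancelling between $f$ and $g$. Lemma~\ref{lem:isolate} does this with a linear relation over $\Q$ between $1$ and any two irrational parameters. No such relation need exist in larger fields.

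For the two classes treated here, Lemma~\ref{lem:cand} reduces the problem to $O(d)$ tests of the form $u_n=t$ with $n$ in binary. Example~\ref{ex:sharp} shows that such identities can hold when $n$ is exponentially large. We do not know a polynomial-time test for them, even with integer parameters, and we have no hardness result.

\appendix

\section{Proof of Theorem~\ref{thm:linnik}}\label{app}

We use Gallagher's theorem~\cite[Theorem~7]{Gal} in the form of~\cite[Lemma~4.3]{MV}. Together with the orthogonality of characters, it gives the following statement for some absolute constants $c_2,c_3>0$. Suppose that
\[
\exp(\sqrt{\log x})\le P\le x^{c_2},\qquad q\le P,\qquad x/P\le y\le x/2 .
\]
Then, for $\gcd(a,q)=1$,
\[
\varphi(q)\sum_{\substack{x-y<p\le x\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p
=\sum_{x-y<m\le x}\bigl(1-\epsilon m^{\beta-1}\bigr)+O\Bigl(y\theta\exp\Bigl(-\frac{c_3\log x}{\log P}\Bigr)\Bigr).
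\]
If no primitive character of conductor at most $P$ has an exceptional zero, then $\epsilon=0$ and $\theta=1$. Otherwise $\beta$ is that zero, it belongs to a real primitive character $\chi$ of conductor $r$, and $\theta=(1-\beta)\log P\ll1$. In this case $\epsilon=\chi(a)$ if $r\mid q$, and $\epsilon=0$ if $r\nmid q$.

Take $P=x^{c_4}$, where $c_4$ is a small absolute constant. If $c_0$ is large then $P\ge Q$ and all the hypotheses hold. When $\epsilon=0$, the main term is $\gg y$. When $\epsilon\ne0$ it is $\gg y\theta$, because $m\ge P$ gives $1-m^{\beta-1}\ge1-\exp(-\theta)$. In that case $r\le q$, and the effective bound $1-\beta\gg r^{-1/2}(\log r)^{-2}$ from~\cite[Chapter~14]{Dav} gives $\theta\gg1/Q$.

If $c_4$ is small enough, the error is at most half the main term in each case. The right side is therefore $\gg y/Q$, and dividing by $\varphi(q)\le Q$ proves the theorem.\qed

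\end{document}
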